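\documentclass[leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\inn}[1]{\langle#1\rangle}

\begin{document}
\title[The capillarity limit without non-degeneracy]
{The stochastic dynamic capillarity limit on manifolds:\\
convergence at the critical scaling without non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit $\eps,\delta\to0$ of
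$$
d(u-\delta\Delta u)+\Div f_\eps(x,u)\,dt=\eps\Delta u\,dt+\Phi(x,u)\,dW_t
$$
on a compact Riemannian manifold of dimension $d$, for geometry compatible fluxes that are $L$-Lipschitz in $u$. For bounded $\delta/\eps^2$ and a non-degenerate limit flux, Karlsen, Kunzinger and Mitrovi\'c obtained a subsequence converging in law to a weak solution. We find $\gamma_d>0$ such that all entropy inequalities hold in the limit if $L^2\delta\le\gamma_d\eps^2$. For discontinuous fluxes of bounded variation, non-degeneracy is then unnecessary: the whole family converges in $L^2$, on the original probability space, to the unique kinetic solution. One can take $\gamma_1=1$, and the result fails in every dimension for every constant larger than $1$. Without noise, we also bound the $L^1$ distance to the viscous solution by $C\sqrt{\delta/\eps}$, for fluxes that are only measurable in $x$. The main tool is an invariant cone for the adjoint equation.
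\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper identifies the vanishing diffusion--capillarity limit of a stochastic conservation law in a regime where the two regularising effects are of the same order. In a porous medium, a capillary pressure that depends on the rate of change of the saturation \cite{HG} adds a third-order term to the convection--diffusion equation. With random sources, one arrives at
\begin{equation}\label{PP}
d(u_k-\delta_k\Delta u_k)+\Div f_k(x,u_k)\,dt
=\eps_k\Delta u_k\,dt+\Phi(x,u_k)\,dW_t,\qquad u_k(0)=u_{0,k}.
\end{equation}
The equation is posed on $[0,T]\times M$, where $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $d$ without boundary. The process $W$ is a real Wiener process on a filtered probability space satisfying the usual conditions. The positive parameters obey
\begin{equation}\label{scaling}
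\eps_k\to0,\qquad \sup_k\delta_k/\eps_k^2<\infty,
\end{equation}
and the formal limit is
\begin{equation}\label{CL}
du+\Div f(x,u)\,dt=\Phi(x,u)\,dW_t,\qquad u(0)=u_0.
\end{equation}
A prime denotes differentiation in the state variable $\lambda$. We assume:
\begin{itemize}
\item[(A1)] The vector fields $f_k(x,\lambda)$ are $C^1$, $|f_k'|\le L$, and $\Div f_k(\cdot,\lambda)=0$ for all $\lambda$ (geometry compatibility \cite{BL}).
\item[(A2)] $f_k(\cdot,\lambda)\to f(\cdot,\lambda)$ in $L^1(M)$ for each $\lambda$, where $f$ is measurable in $x$ and $L$-Lipschitz in $\lambda$.
\item[(A3)] $\Phi$ is locally Lipschitz on $M\times\R$ and $|\Phi(x,\lambda)|\le C(1+|\lambda|)$.
\item[(A4)] $u_{0,k}\in H^1(M)$, $u_{0,k}\to u_0$ in $L^2(M)$, and $\delta_k\norm{\nabla u_{0,k}}_{L^2}^2\to0$.
\end{itemize}
Throughout, $u_k$ is any adapted solution of \eqref{PP} with continuous paths in $H^1(M)$. There is exactly one if $\Phi'$ is bounded, since \eqref{SDE} below then has Lipschitz coefficients on $H^1(M)$.

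Karlsen, Kunzinger and Mitrovi\'c \cite[Theorem 1.3]{KKM} proved that a subsequence of $\{u_k\}$ converges in law to a weak martingale solution of \eqref{CL}. Besides \eqref{scaling} and stronger forms of (A1)--(A4), they require that $\sup_\lambda|\Phi(\cdot,\lambda)|\in L^2(M)$ and that the flux is non-degenerate: for a.e.~$x$ and all $\xi\ne0$, the level sets of $\xi\cdot f'(x,\cdot)$ are null sets. Their averaging lemma was later extended in \cite{EKM}, still under non-degeneracy. Without noise, convergence to the entropy solution, for a $C^1$ flux that may be degenerate, is obtained in \cite{GKMV} when $\delta_k=o(\eps_k^2)$. The same division between weak solutions for $\delta=O(\eps^2)$ and entropy solutions for $\delta=o(\eps^2)$ occurs for diffusion--dispersion limits \cite{Sc,HT,KL}. Travelling waves in one dimension suggest that nonclassical shocks appear only above a positive value of $\delta/\eps^2$ \cite{DPP}. We prove that such a threshold exists for the stochastic Cauchy problem in every dimension.

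We express the entropy inequalities in the kinetic form of \cite{DV}. Brackets denote integration over $M\times\R$.

\begin{definition}[kinetic solution]\label{def}
Let $h(\omega,t,x,\lambda)=\nu_{\omega,t,x}((\lambda,\infty))$ be predictable, where the $\nu_{\omega,t,x}$ are probability measures with $E\int_0^T\inn{\nu,\lambda^2}\,dt<\infty$. We call $h$ a generalised solution of \eqref{CL} if there is a random measure $m\ge0$ on $[0,T)\times M\times\R$, of finite expected mass, such that for each $\phi\in C_c^\infty(M\times\R)$ and a.e.~$(\omega,t)$,
\begin{equation}\label{kin}
\begin{split}
\inn{h(t),\phi}={}&\inn{\one_{u_0>\lambda},\phi}+\int_0^t\inn{h,f'\cdot\nabla\phi}\,ds
+\int_0^t\inn{\nu,\Phi\phi}\,dW_s\\
&+\frac12\int_0^t\inn{\nu,\Phi^2\phi'}\,ds-\int_{[0,t]\times M\times\R}\phi'\,dm .
\end{split}
\end{equation}
If $h=\one_{u>\lambda}$, we call $u$ a kinetic solution.
\end{definition}

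Taking $\phi=\zeta(x)S'(\lambda)$, with a cutoff in $\lambda$, shows that a kinetic solution is a weak solution and satisfies Kruzhkov's entropy inequalities.

In Section \ref{sec:cone} we construct a number $\gamma_d\in(0,1]$, depending only on $d$, with $\gamma_1=1$. The relevant condition on the parameters is
\begin{equation}\label{small}
L^2\delta_k\le\gamma_d\,\eps_k^2\qquad\text{for all }k.
\end{equation}

\begin{theorem}[the singular limit]\label{main}
Suppose (A1)--(A4) and \eqref{scaling} hold.

(i) Assume \eqref{small} and, in the sense of Bochner,
\begin{equation}\label{BV}
f'\in L^1_{\rm loc}\bigl(\R;BV(M)\bigr).
\end{equation}
Then \eqref{CL} has a unique kinetic solution $u$ on the given probability space, and the whole sequence satisfies
$$
E\int_0^T\!\!\int_M|u_k-u|^2\,dV\,dt\longrightarrow0.
$$

(ii) Assume instead that
\begin{equation}\label{ND}
\text{for a.e.~$x$ and all $0\ne\xi\in T_xM$, the map $\xi\cdot f(x,\cdot)$ is affine on no open interval.}
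\end{equation}
Then, along a subsequence, there are copies $(\tilde u_k,\tilde W_k)$ of $(u_k,W)$ on a new probability space such that $\tilde W_k\to\tilde W$ a.s.~in $C([0,T])$ and $\tilde u_k\to\tilde u$ in $L^p(\tilde\Omega\times(0,T)\times M)$ for $1\le p<2$. The limit belongs to $L^2(\tilde\Omega;L^\infty(0,T;L^2(M)))$, has continuous paths in $H^{-1}(M)$, and is a weak solution of \eqref{CL} driven by $\tilde W$. If \eqref{small} holds, it is a kinetic solution.
\end{theorem}

Part (i) is the main assertion. It needs no non-degeneracy and no rate in (A2), and it allows $f$ to be discontinuous in $x$. Part (ii) contains \cite[Theorem 1.3]{KKM}, with a weaker non-degeneracy condition and unbounded noise coefficients. Its compactness statement is deduced from a theorem of Panov \cite{Pa}.

Without noise, our method also works for fluxes that are not geometry compatible.

\begin{theorem}[comparison with the viscous equation]\label{visc}
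Let $f$ be measurable in $x$ and $C^1$ in $\lambda$, with $|f'|\le L$ and $f(\cdot,0)\in L^2(M)$. Let $u_0\in H^1(M)$ be such that $\mathfrak a=\eps\Delta u_0-\Div f(\cdot,u_0)$ is a finite measure. For $\delta\ge0$, let $u^\delta$ solve
$$
\pa_t(u-\delta\Delta u)+\Div f(x,u)=\eps\Delta u,\qquad u(0)=u_0.
$$
If $0<\gamma<\gamma_d$, $L^2\delta\le\gamma\eps^2$ and $\delta\le\delta_0(M,g)$, then
$$
\norm{u^\delta(t)-u^0(t)}_{L^1(M)}\le C(d,\gamma)\sqrt{t\delta/\eps}\;|\mathfrak a|(M),\qquad t\ge0.
$$
\end{theorem}

The right-hand side is $O(\sqrt\eps)$ when $|\mathfrak a|(M)$ stays bounded. The capillarity limit then exists exactly when the vanishing viscosity limit does, and the two agree. This covers interfaces across which the normal flux jumps; see \cite{AKR,Mi} for the viscous theory of such problems.

A bound on the size of $L^2\delta_k/\eps_k^2$ cannot be avoided.

\begin{theorem}[necessity of a threshold]\label{sharp}
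Let $\gamma>1$, $\eps_k\to0$, $\delta_k=\gamma\eps_k^2$, $M=\R^d/\mathbb Z^d$ and $\Phi=0$. There are a flux $f_k=f=p(\lambda)e_1$ and data satisfying (A1)--(A4) with $L=1$, such that no subsequence of $\{u_k\}$ converges to a kinetic solution. For $d=1$ this flux satisfies \eqref{ND}.
\end{theorem}

Thus \eqref{small} is optimal for $d=1$, and optimal up to the constant for $d\ge2$. For $d\ge2$ our $\gamma_d$ comes from a compactness argument, and we do not know the best value. Nor do we know whether, above the threshold, strong compactness can fail for a smooth degenerate flux.

Let us describe the proof. At the critical scaling, the entropy production of the third-order term has no sign and is of the same order as the viscous dissipation. A small constant does not allow one to absorb it directly, because the available bound is global in $\lambda$, whereas the entropy inequality is needed at each level $\lambda$. Inverting $1-\delta\Delta$ gives a nonlocal equation, similar to that in \cite{ST}. On the circle this equation is monotone when $L^2\delta\le\eps^2$. For $d\ge2$ that argument fails for every $\delta>0$, since the gradient of the resolvent kernel is more singular than the kernel.

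We show instead that the adjoint equation, with an arbitrary drift bounded by $L$, preserves a cone of log-Lipschitz functions. (Such cones are familiar from the theory of transfer operators \cite{Li}.) We then compare $\one_{u_k>\lambda}$ with adjoint solutions in this cone, on time intervals of length $N\delta_k/\eps_k$. This is done path by path, so no backward stochastic equation is needed. The negative part of the entropy production turns out to be $O(1/N)$ in the limit, and $N$ is arbitrary.

Section \ref{sec:prelim} collects background material. Section \ref{sec:cone} constructs the cone and proves the pathwise estimate. Section \ref{sec:uniq} treats uniqueness for \eqref{CL}. We prove Theorem \ref{main} in Section \ref{sec:limit}, and Theorems \ref{visc} and \ref{sharp} in Section \ref{sec:det}.

\section{Preliminary material}\label{sec:prelim}

\subsection{Notation and the resolvent}
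We write $\norm{\cdot}$ for the norm of $L^2(M)$ and $\tn{\cdot}$ for that of $L^2(\Omega\times(0,T)\times M)$, and we often omit the volume measure $dV$. Truncation to $[-K,K]$ is denoted by $\cT_K$. Set
$$
\tau=\delta/\eps,\qquad J=(1-\delta\Delta)^{-1},\qquad
(z,\psi)_\delta=\int_M(z\psi+\delta\nabla z\cdot\nabla\psi).
$$
The operator $J$ is self-adjoint, preserves positivity and constants, and satisfies $\delta\Delta J=J-1$ and $(z,J\phi)_\delta=\int_M z\phi$. By the spectral theorem,
\begin{equation}\label{res}
\norm{\nabla Jz}\le\min\bigl(\norm{\nabla z},\delta^{-1/2}\norm z\bigr),\qquad
\norm{(1-J)z}\le\min\bigl(\norm z,\delta^{1/2}\norm{\nabla z}\bigr).
\end{equation}

\subsection{Differential geometry}
Every point of $M$ has a chart in which $dV=dx$: replace $x_1$ by a primitive of $\sqrt{\det g}$ with respect to $x_1$. We call these \emph{volume charts}. In them, $\Div$ is the Euclidean divergence.

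Subtracting the divergence-free fields $f_k(\cdot,0)$ and $f(\cdot,0)$, we may assume in Theorem \ref{main} that the fluxes vanish at $\lambda=0$. For $z\in H^1(M)$ and $\beta\in C_b(\R)$, (A1) gives
\begin{equation}\label{chain}
\Div f_k(x,z)=f_k'(x,z)\cdot\nabla z,\qquad \int_M\beta(z)f_k(x,z)\cdot\nabla z=0.
\end{equation}
Indeed, for smooth $z$ the last integrand is $\Div\int_0^z\beta f_k\,d\lambda$, and both identities pass to $H^1$ limits. We also use
\begin{equation}\label{poinc}
\iint_{\dist(x,x')<\rho}|z(x)-z(x')|^2\le C\rho^{d+2}\norm{\nabla z}^2,\qquad\rho>0.
\end{equation}
For small $\rho$, this follows by integrating along geodesics and using the invariance of the Liouville measure. For the remaining $\rho$ it follows from the Poincar\'e inequality.

\subsection{Three quoted results}
Put $s_{a,b}(\lambda)=\max(a,\min(\lambda,b))$.

\begin{theorem}[Panov {\cite[Theorem 6]{Pa}}]\label{panov}
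Let $O\subset\R^n$ be open, and let $F:O\times\R\to\R^n$ be a locally bounded Carath\'eodory function. Suppose that, for a.e.~$y$ and all $\xi\neq0$, $\xi\cdot F(y,\cdot)$ is constant on no open interval. Let $\{z_j\}$ be bounded in $L^2(O)$. If, for some $q>1$ and all $a<b$, the sequence $\Div F(y,s_{a,b}(z_j))$ is precompact in $W^{-1,q}_{\rm loc}(O)$, then $\{z_j\}$ is precompact in $L^1_{\rm loc}(O)$.
\end{theorem}

Alberti's theorem \cite{Al} states that, for a vector-valued $BV$ function $b$ with singular derivative $D^sb$, the matrix $dD^sb/d|D^sb|$ has rank one $|D^sb|$-a.e.

Finally, \cite[Lemma 2.1]{DGT} states the following. Let $W_k,W$ be Wiener processes and $X_k,X$ predictable processes, each pair with its own filtration. If $W_k\to W$ in $C([0,T])$ and $X_k\to X$ in $L^2(0,T)$, in probability, then $\int_0^\cdot X_k\,dW_k\to\int_0^\cdot X\,dW$ in $L^2(0,T)$, in probability.

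\section{A substitute for the maximum principle}\label{sec:cone}

\subsection{The invariant cone}
For $A\ge1$, define
$$
\cC=\{\psi\in W^{1,\infty}(M):\sqrt\delta\,|\nabla\psi|\le A\psi\},\qquad
\cK=\{\psi:\psi\in\cC,\ 1-\psi\in\cC\}.
$$
The set $\cK$ is closed and convex in $H^1(M)$, and its elements take values in $[0,1]$.

\begin{lemma}[the resolvent restores the cone]\label{cone}
There are $A\ge1$ and $\theta\in(0,1]$, depending only on $d$, and $\delta_0=\delta_0(M,g)>0$, such that for $0<\delta\le\delta_0$ and measurable $\phi$,
$$
\psi\in\cC,\quad|\phi-\psi|\le\theta\psi\quad\Longrightarrow\quad J\phi\in\cC.
$$
For $d=1$ one can take $A=\theta=1$.
\end{lemma}

\begin{proof}
On a circle, $\phi\ge0$ gives
$$
(1\pm\sqrt\delta\,\pa_x)J\phi(x)=\int_0^\infty e^{-s}\phi(x\pm\sqrt\delta s)\,ds\ge0,
$$
which is the claim for $d=1$.

Let $d\ge2$. Replacing $g$ by $g/\delta$ makes $\delta=1$. If $\delta_0$ is small, the new metric has injectivity radius larger than $1$, and its coefficients have first derivatives bounded by $1$ on the unit ball of every normal chart. We prove the lemma uniformly over all compact connected $d$-manifolds with these two properties.

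Suppose that for each $n\ge2$ it fails with $A=n$ and $\theta=1/n$, for functions $\psi_n,\phi_n$ on such a manifold. Then $\psi_n\not\equiv0$, so $\psi_n>0$. The function $v_n=J\phi_n$ is positive and $C^1$, and $B_n=\max|\nabla\log v_n|>n$. Multiply the metric by $B_n^2$, and use normal coordinates centred at a maximum point. The resulting metrics $g_n$ converge to the Euclidean metric in $C^1_{\rm loc}(\R^d)$. After multiplying $v_n$, and the pair $(\psi_n,\phi_n)$, by positive constants, we have, with norms taken in $g_n$,
$$
B_n^{-2}v_n-\Delta_{g_n}v_n=\phi_n,\qquad|\nabla v_n|\le v_n,\qquad
|\nabla v_n(0)|=v_n(0)=1,\qquad|\nabla\psi_n|\le\psi_n.
$$
Thus $v_n$ and $\nabla v_n$ are locally bounded. Testing the equation with a cutoff bounds $\phi_n$, and hence $\psi_n$, in $L^1_{\rm loc}$. Since $\log\psi_n$ is $1$-Lipschitz, $\psi_n$ is locally bounded. Along a subsequence, $\psi_n$ and $\phi_n$ converge locally uniformly to the same function $\psi$. By interior $W^{2,p}$ estimates, we may also assume $v_n\to v$ in $C^1_{\rm loc}$. After a rotation,
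$$
-\Delta v=\psi,\qquad|\nabla\psi|\le\psi,\qquad|\nabla v|\le v,\qquad\pa_1v(0)=v(0)=1.
$$
The continuous function $z=v-\pa_1v$ is nonnegative, vanishes at $0$, and satisfies $-\Delta z=\psi-\pa_1\psi\ge0$. By the strong minimum principle, $z\equiv0$. Together with $|\nabla v|\le v$, this forces $v=e^{x_1}$. But then $\psi=-\Delta v<0$, a contradiction.
\end{proof}

We fix these constants, assume $\delta\le\delta_0$ from now on, and set
$$
\gamma_d=(\theta/A)^2.
$$
For a bounded measurable vector field $a(t,x)$, consider the backward equation
\begin{equation}\label{adj}
(1-\delta\Delta)\pa_t\psi+a\cdot\nabla\psi+\eps\Delta\psi=0.
\end{equation}
It is equivalent to $-\tau\pa_t\psi=P_a\psi-\psi$, where
$$
P_a\psi=J(\psi+\tau a\cdot\nabla\psi).
$$
As $P_a$ is bounded on $H^1(M)$, the equation has solution operators $U(s,t):\psi(t)\mapsto\psi(s)$ on that space, for $s\le t$.

\begin{lemma}[invariance]\label{inv}
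If $|a|^2\delta\le\gamma_d\eps^2$, then $P_a\cK\subset\cK$ and $U(s,t)\cK\subset\cK$.
\end{lemma}

\begin{proof}
For $\psi\in\cC$ we have $\tau|a\cdot\nabla\psi|\le\theta\psi$, so $P_a\psi\in\cC$ by Lemma \ref{cone}. Since $P_a1=1$, also $P_a\cK\subset\cK$. The right-hand side of
$$
\psi(s)=e^{-(t-s)/\tau}\psi(t)+\frac1\tau\int_s^te^{-(s'-s)/\tau}P_{a(s')}\psi(s')\,ds'
$$
is a convex combination. Hence the Picard iterates, and their limit, stay in $\cK$.
\end{proof}

\subsection{A pathwise lower bound for the entropy production}
The next lemma is deterministic. In its application, $Z$ will be a stochastic integral.

\begin{lemma}[entropy production on a short interval]\label{path}
Let $f$ be a flux as in (A1), let $L^2\delta\le\gamma_d\eps^2$, and let $I=[t_0,t_1]\subset[0,T]$ have length at most $N\tau$, where $N\ge1$. Suppose $v\in C^1(I;H^1(M))$, $Z\in C(I;H^1(M))$ and $u=v+Z$ satisfy
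\begin{equation}\label{veq}
\pa_tv+\Div f(x,u)=\Div r,\qquad r=\eps\nabla u+\delta\nabla\pa_tv.
\end{equation}
Put
$$
Y=\eps\int_I\norm{\nabla Z}^2dt,\qquad
X=\delta\norm{\nabla v(t_1)}^2+\eps\int_I\norm{\nabla u}^2dt+Y.
$$
Then, for $0\le\varphi\in C_c^\infty([0,T)\times M\times\R)$,
\begin{align*}
\int_I\!\int_M\varphi(t,x,v)\nabla v\cdot r\ge{}&
-C\delta\bigl(\norm{\nabla v(t_0)}^2+\norm{\nabla v(t_1)}^2\bigr)-C_N\bigl(\tau X+\sqrt{XY}\bigr)\\
&-C\eps\int_I\bigl(1+\norm v+\norm{\nabla u}+\norm{\nabla Z}\bigr)\,dt.
\end{align*}
Here $C$ depends only on $(M,g)$, $L$ and $\varphi$, while $C_N$ depends also on $N$.
\end{lemma}

\begin{proof}
Solving \eqref{veq} for $\pa_tv$ gives $r=\eps\nabla Ju-\delta\nabla J\Div f(x,u)$. By \eqref{res} and \eqref{chain}, $\norm r\le2\eps\norm{\nabla u}$. We may assume that $\varphi\le1$ and that $\varphi=0$ for $|\lambda|\ge R$. In this proof $\iint$ means integration over $M\times[-R,R]$.

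\medskip\noindent\textit{Step 1 (one adjoint solution for each level).}
For $|\lambda|\le R$, set
$$
y=v-\lambda,\quad\chi=\one_{v>\lambda},\quad
a=\int_0^1f'(x,\lambda+Z+sy)\,ds,\quad b=f'(x,\lambda+Z)\cdot\nabla Z.
$$
Then $|a|\le L$, $ay=f(x,u)-f(x,\lambda+Z)$, and $a\chi y=f(x,\lambda+Z+y_+)-f(x,\lambda+Z)$. By \eqref{chain},
\begin{equation}\label{yeq}
\pa_ty+\Div(ay)+b=\Div r,\qquad\chi\Div(ay)=\Div(a\chi y),
\end{equation}
where all terms lie in $L^2(M)$.

Let $\ell=\sqrt\delta/A$, and let $\Gamma(x,x')$ be $e^{-\dist(x,x')/(2\ell)}$ divided by its integral in $x'$. Then $\log\Gamma$ is $\ell^{-1}$-Lipschitz in $x$, and therefore
$$
\psi(t_1,x,\lambda):=\int_M\Gamma(x,x')\chi(t_1,x',\lambda)\,dV(x')
$$
belongs to $\cK$. Solve \eqref{adj} backward from this value, with the drift $a$ above. By Lemma \ref{inv}, $\psi(t,\cdot,\lambda)\in\cK$ on $I$. The Picard iteration also shows that $\psi$ is measurable in $\lambda$. The difference $q=\chi-\psi$ equals $1-\psi$ where $y>0$ and $-\psi$ elsewhere. Hence
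\begin{equation}\label{q}
|q|\le1,\qquad yq=|y||q|,\qquad\sqrt\delta\,|\nabla\psi|\le A|q|.
\end{equation}
Put $G(t)=\iint yq$. Integrating first in $\lambda$, we obtain
\begin{equation}\label{Gend}
G(t_1)\le\frac12\int_M\!\int_M\Gamma(x,x')|v(t_1,x)-v(t_1,x')|^2\le C\delta\norm{\nabla v(t_1)}^2.
\end{equation}
The last inequality follows from $\Gamma\le C\ell^{-d}e^{-\dist/(2\ell)}$, by integrating \eqref{poinc} against $(2\ell)^{-1}e^{-\rho/(2\ell)}d\rho$.

\medskip\noindent\textit{Step 2 (a defect functional).}
Define
$$
D_\varphi(t)=\iint\varphi\,(yq-\delta\nabla v\cdot\nabla\psi).
$$
In Steps 2 and 3 we also allow $\varphi\equiv1$ on $M\times[-R,R]$, extended by zero, and we then write $D_1$. For $0\le\beta(\lambda)\le1$,
\begin{equation}\label{bath}
\Bigl(\int\beta\,d\lambda\Bigr)^2\le4\int|v-\lambda|\,\beta\,d\lambda,
\end{equation}
because for given $\int\beta$ the right-hand side is smallest for the indicator of an interval centred at $v$. Taking $\beta=\varphi|q|$ and using \eqref{q} and Young's inequality, we get
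\begin{equation}\label{D}
\frac12\iint\varphi\,yq-C\delta\norm{\nabla v}^2\le D_\varphi\le\frac32G+C\delta\norm{\nabla v}^2.
\end{equation}
Taking $\beta=|q|$ and using $L\le\eps/\sqrt\delta$, we get
\begin{equation}\label{Zterms}
\iint\bigl(|qb|+\eps|\nabla Z||\nabla\psi|\bigr)\le C\frac{\eps}{\sqrt\delta}\sqrt G\,\norm{\nabla Z}.
\end{equation}
With $\bar G=\tau^{-1}\int_IG\,dt$, the integral of the right-hand side over $I$ is at most $C(\bar GY)^{1/2}$.

\medskip\noindent\textit{Step 3 (evolution of the defect).}
Multiply \eqref{yeq} by $\varphi\chi$ and integrate. Since $\nabla\int\varphi\chi\,d\lambda=\varphi(t,x,v)\nabla v+\int\chi\nabla\varphi\,d\lambda$,
$$
\iint\varphi\,\pa_t(\chi y)=\iint\chi\bigl[(ay-r)\cdot\nabla\varphi-\varphi b\bigr]-\int_M\varphi(t,x,v)\nabla v\cdot r.
$$
Next put $r^*=\eps\nabla\psi-\delta\nabla\pa_t\psi=\eps\nabla P_a\psi$, so that \eqref{adj} reads $\pa_t\psi+a\cdot\nabla\psi+\Div r^*=0$. Then
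\begin{align*}
\iint\varphi\psi\,\pa_ty&=\iint\bigl[(ay-r)\cdot\nabla(\varphi\psi)-\varphi\psi b\bigr],\\
\iint\varphi y\,\pa_t\psi&=\iint\bigl[-\varphi y\,a\cdot\nabla\psi+r^*\cdot\nabla(\varphi y)\bigr],\\
\delta\iint\varphi\,\pa_t(\nabla v\cdot\nabla\psi)&=\iint\varphi\bigl[(r-\eps\nabla Z)\cdot\nabla\psi-r^*\cdot\nabla v\bigr].
\end{align*}
Subtracting these three identities from the preceding one yields
\begin{equation}\label{Dprime}
\begin{split}
\frac{d}{dt}D_\varphi+\int_M\varphi(t,x,v)\nabla v\cdot r
={}&\iint\varphi\,(\eps\nabla Z\cdot\nabla\psi-qb)\\
&+D_{\pa_t\varphi}+\iint\bigl[q(ay-r)-yr^*\bigr]\cdot\nabla\varphi.
\end{split}
\end{equation}

\medskip\noindent\textit{Step 4 (conclusion).}
For $D_1$, the second line of \eqref{Dprime} vanishes. Integrating backward from $t_1$ and using \eqref{Gend}, \eqref{D} and \eqref{Zterms}, we find $\sup_ID_1\le C(X+(\bar GY)^{1/2})$. The lower bound in \eqref{D} then gives $\bar G\le CN(X+(\bar GY)^{1/2})$. Since $Y\le X$, it follows that $\bar G\le C_NX$.

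Now return to the given $\varphi$. As $0\le P_a\psi\le1$,
$$
\Bigl|\iint yr^*\cdot\nabla\varphi\Bigr|=\eps\Bigl|\iint P_a\psi\,\Div(y\nabla\varphi)\Bigr|\le C\eps(1+\norm v+\norm{\nabla v}).
$$
The other terms in the second line of \eqref{Dprime} are bounded by $C(G+\delta\norm{\nabla v}^2+\norm r)$, and $\int_I(G+\delta\norm{\nabla v}^2)\,dt\le C_N\tau X$. The first term on the right contributes at most $C_N\sqrt{XY}$. Finally, by \eqref{Gend} and \eqref{D},
$$
D_\varphi(t_0)-D_\varphi(t_1)\ge-C\delta\bigl(\norm{\nabla v(t_0)}^2+\norm{\nabla v(t_1)}^2\bigr),
$$
with $C$ independent of $N$. Integrating \eqref{Dprime} over $I$ finishes the proof.
\end{proof}

\section{Uniqueness for the limit SPDE}\label{sec:uniq}

We combine the doubling argument of Debussche and Vovelle \cite{DV} with the anisotropic kernels of Bouchut \cite{Bo} and Ambrosio \cite{Am}. See \cite{GK} for smooth fluxes on manifolds, and \cite{CDD} for deterministic uniqueness with discontinuous flux.

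\begin{theorem}[reduction and uniqueness]\label{uniq}
Let $f$ be divergence-free and $L$-Lipschitz in $\lambda$, and assume \eqref{BV} and (A3). Then \eqref{CL} has at most one generalised solution, and any generalised solution has the form $\one_{u>\lambda}$.
\end{theorem}

\begin{proof}
Let $(h_i,\nu_i,m_i)$, $i=1,2$, be generalised solutions with the same datum, and put $\bar h_2=1-h_2$. It suffices to prove $h_1\bar h_2=0$. Indeed, the choice $h_1=h_2$ then shows that solutions take only the values $0$ and $1$, and exchanging the indices gives uniqueness.

The right-hand side of \eqref{kin} defines a c\`adl\`ag version of $h_i$ in $H^{-s}_{\rm loc}(M\times\R)$, for $s$ large. It is a semimartingale with continuous martingale part, and $h_i(0-)=\one_{u_0>\lambda}$. By weak-$\star$ compactness, all $h_i(t)$ and $h_i(t-)$ are $[0,1]$-valued and nonincreasing in $\lambda$. Since $f'$ is divergence-free, the equation for $\bar h_2$ has the transport term $\inn{\bar h_2,f'\cdot\nabla\phi}$.

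\medskip\noindent\textit{Step 1 (doubling of variables).}
Work in a volume chart, and let $\zeta\ge0$ be a test function supported in it. Let $\varrho$ and $\vartheta$ be smooth probability densities supported in the unit balls of $\R^d$ and $\R$, with the usual rescalings $\varrho_\rho$ and $\vartheta_\varsigma$. Choose smooth cutoffs $0\le\chi_R\uparrow1$, supported in $[-2R,2R]$, with $|\chi_R'|\le C/R$. Set
$$
\alpha(x,\lambda,y,\xi)=\zeta(x)\varrho_\rho(y-x)\chi_R(\lambda)\vartheta_\varsigma(\lambda-\xi),\qquad\varsigma=\rho^{3/2}.
$$
Apply It\^o's product rule to $\int\alpha\,h_1(t,x,\lambda)\bar h_2(t,y,\xi)$ and take expectations. Jumps are accounted for by integrating $\bar h_2(s-)$ against $m_1$ and $h_1(s)$ against $m_2$.

Note that $\pa_\lambda\alpha+\pa_\xi\alpha$ is $\alpha$ with $\chi_R'$ in place of $\chi_R$. Up to terms containing $\chi_R'$, the measure terms are therefore
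$$
E\int\pa_\xi\alpha\,\bar h_2(s-)\,dy\,d\xi\,dm_1-E\int\pa_\lambda\alpha\,h_1(s)\,dx\,d\lambda\,dm_2\le0,
$$
where the sign comes from monotonicity. Again up to terms containing $\chi_R'$, the two It\^o corrections and the covariation add up to
$$
\frac12E\int_0^t\!\!\int\alpha\,|\Phi(x,\lambda)-\Phi(y,\xi)|^2\,d\nu_1\,d\nu_2\,dx\,dy\,ds
\le C_{R,\zeta}\frac{\rho^2+\varsigma^2}{\varsigma}\longrightarrow0
$$
as $\rho\to0$. In this limit the terms containing $\chi_R'$ are at most $R^{-1}\int\zeta\,d\mathfrak n$. Here $\mathfrak n$ is a fixed multiple of the marginal on $M$ of $\sum_iE(m_i+\Phi^2\nu_i\,dV\,dt)$, so it is a finite measure independent of $R$ and $\varrho$.

The transport terms consist of a term containing $\nabla\zeta$ and the commutator
\begin{equation}\label{comm}
E\int_0^t\!\!\int\zeta\chi_R\,\vartheta_\varsigma(\lambda-\xi)\,h_1\bar h_2\,
\bigl(f'(y,\xi)-f'(x,\lambda)\bigr)\cdot\nabla\varrho_\rho(y-x).
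\end{equation}
We may replace $f'(y,\xi)$ by $f'(y,\lambda)$ at a cost $O(\varsigma/\rho)\to0$. To see this, fix $c=\lambda-\xi$ and integrate by parts in $\lambda$. The function $f(y,\lambda-c)-f(y,\lambda)$ is $O(\varsigma)$, while $\chi_R(\lambda)h_1(\lambda)\bar h_2(\lambda-c)$ has uniformly bounded variation.

\medskip\noindent\textit{Step 2 (the commutator).}
Write $b_\lambda=f'(\cdot,\lambda)$ and $Db_\lambda=\nabla b_\lambda\,dx+D^sb_\lambda$. By \eqref{BV}, almost all $b_\lambda$ lie in the $BV$-closure of a countable set $\{b^j\}$. Choose a finite measure $\mathfrak s$ with $|D^sb^j|\ll\mathfrak s$ for all $j$. Alberti's theorem, applied to every tuple $(b^1,\dots,b^j)$, gives one Borel unit vector field $n(x)$ to which all rows of all the matrices $dD^sb^j/d\mathfrak s$ are parallel, $\mathfrak s$-a.e. This property passes to norm limits. Since $\Div b_\lambda=0$, we obtain
$$
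D^sb_\lambda=\eta_\lambda\otimes n\;\mathfrak s,\qquad\eta_\lambda\cdot n=0,\qquad\operatorname{tr}\nabla b_\lambda=0.
$$
In \eqref{comm}, put $y=x+\rho z$ and use the identity of measures
$$
\rho^{-1}\bigl(b_\lambda(\cdot+\rho z)-b_\lambda\bigr)=\int_0^1(Db_\lambda\,z)(\cdot+s\rho z)\,ds.
$$
By continuity of translations and boundedness of the $h_i$, the contribution of $\nabla b_\lambda$ converges to
$$
E\int_0^t\!\!\int\zeta\chi_Rh_1\bar h_2\int(\nabla b_\lambda\,z)\cdot\nabla\varrho(z)\,dz=0,
$$
because the inner integral equals $-\operatorname{tr}\nabla b_\lambda$. The upper limit of the contribution of $D^sb_\lambda$ is at most
$$
\int\zeta\,\Lambda(n,\varrho)\,d\mathfrak s_R,\qquad
\Lambda(n,\varrho)=\int|n\cdot z|\,|\nabla_{n^\perp}\varrho|\,dz,\qquad
\mathfrak s_R=T\Bigl(\int_{-2R}^{2R}|\eta_\lambda|\,d\lambda\Bigr)\mathfrak s.
$$

\medskip\noindent\textit{Step 3 (choice of the kernel).}
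Letting $\rho\to0$, we have shown that the distribution
$$
\Xi_R(\zeta)=E\inn{h_1\bar h_2(t),\zeta\chi_R}-E\int_0^t\inn{h_1\bar h_2,\chi_Rf'\cdot\nabla\zeta}\,ds
$$
satisfies $\Xi_R\le R^{-1}\mathfrak n+\Lambda(n,\varrho)\mathfrak s_R$ in the chart. Thus $\Xi_R$ is a measure, and it does not depend on $\varrho$. Comparing densities, we may take the pointwise infimum over a countable $C^1$-dense set of kernels $\varrho$. The infimum of $\Lambda(n,\varrho)$ is zero, since compressing $\varrho$ by a factor $\kappa$ in the direction $n$ multiplies $\Lambda$ by $\kappa$. Hence $\Xi_R\le R^{-1}\mathfrak n$ in each chart, and so on $M$. Taking $\zeta=1$ and $R\to\infty$ gives $E\inn{h_1\bar h_2(t),1}=0$.
\end{proof}

\section{The vanishing diffusion--capillarity limit}\label{sec:limit}

In this section we assume (A1)--(A4) and \eqref{scaling}. We often drop the index $k$ from $u_k,f_k,\eps_k,\delta_k$, and constants do not depend on it. Equation \eqref{PP} is equivalent to
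\begin{equation}\label{SDE}
du=\mu\,dt+\sigma\,dW,\qquad\mu=J\bigl(\eps\Delta u-\Div f(x,u)\bigr),\qquad\sigma=J\Phi(x,u).
\end{equation}
With $r=\eps\nabla u+\delta\nabla\mu$, we have $\mu+\Div f(x,u)=\Div r$ and
$$
r=\eps\nabla Ju-\delta\nabla J\Div f(x,u),\qquad
\Div r=(1-J)\bigl(\Div f(x,u)-u/\tau\bigr).
$$
By \eqref{scaling}, \eqref{res} and \eqref{chain},
\begin{equation}\label{r}
\norm r\le C\eps\norm{\nabla u},\qquad\norm{\Div r}\le C\eps\delta^{-1/2}\norm{\nabla u}.
\end{equation}

\subsection{A priori estimates}
It\^o's formula in $H^1(M)$ and \eqref{chain} give
$$
d(u,u)_\delta+2\eps\norm{\nabla u}^2dt=\int_M\sigma\,\Phi(x,u)\,dt+2\int_Mu\,\Phi(x,u)\,dW.
$$
We integrate in time and square. After the usual localisation by stopping times, (A3), (A4), the Burkholder--Davis--Gundy inequality and Gronwall's lemma yield
\begin{equation}\label{energy}
E\sup_{t\le T}\norm{u(t)}^4+E\Bigl(\eps\int_0^T\norm{\nabla u}^2dt\Bigr)^2\le C.
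\end{equation}
In particular, $\mu$ and $\sigma$ are square integrable for fixed $k$. We may therefore apply the scalar It\^o formula to $u(\cdot,x)$ for a.e.~$x$.

\begin{lemma}[uniform integrability]\label{UI}
If $L^2\delta_k\le\eps_k^2$ for all $k$, then
$$
\varpi(K):=\sup_k\tn{(1+|u_k|)\one_{|u_k|>K}}\to0\qquad\text{as }K\to\infty.
$$
Moreover, as $k\to\infty$,
\begin{equation}\label{sigma}
\tn{\sigma-\Phi(x,u)}+\sqrt\delta\,\tn{\nabla\sigma}\to0.
\end{equation}
\end{lemma}

\begin{proof}
For $R\ge1$, define $S$ by $S''(\lambda)=\min(1,\lambda^2/R^2)$ and $S(0)=S'(0)=0$. For all real $u$ and $w$,
\begin{equation}\label{quarter}
(S'(w)-S'(u))(w-u)\ge\tfrac14S''(w)(w-u)^2.
\end{equation}
For $|u|,|w|\le R$, this is the inequality $\frac13(u^2+uw+w^2)\ge\frac14w^2$. In general, apply that case to the segment between $\cT_Ru$ and $\cT_Rw$, and note that $S''=1$ outside $[-R,R]$.

Following an idea of \cite{NP}, we test with a function of $w=u+\tau\mu$. Since $r=\eps\nabla w$, \eqref{chain} gives
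$$
\int_MS'(w)\mu=\int_MS''(w)\nabla w\cdot\bigl(f(x,u)-f(x,w)-\eps\nabla w\bigr)
\le\frac{L^2}{4\eps}\int_MS''(w)(w-u)^2.
$$
As $L^2/\eps\le1/\tau$ and $\mu=(w-u)/\tau$, \eqref{quarter} implies $\int_MS'(u)\mu\le0$.

We have $\frac1{12}\lambda^2S''\le S\le\frac12\lambda^2S''$, and $S''$ is nondecreasing in $|\lambda|$. Hence $S''(u)\sigma^2\le12(S(u)+S(\sigma))$. By Jensen's inequality and (A3),
$$
\int_MS(\sigma)\le\int_MS(\Phi(x,u))\le CR^{-2}+C\int_MS(u).
$$
It\^o's formula and Gronwall's lemma now give $\sup_tE\int_MS(u)\le C(R^{-2}+\int_MS(u_{0,k}))$. By (A4), this tends to zero as $R\to\infty$, uniformly in $k$. Since $S(\lambda)\ge\lambda^2/12$ for $|\lambda|\ge R$, the first claim follows.

For \eqref{sigma}, split $\Phi(x,u)$ into $\Phi(x,\cT_Ku)$ and a remainder, which has norm at most $C\varpi(K)$. By \eqref{res}, the left-hand side of \eqref{sigma} is at most $C_K\sqrt\delta(1+\tn{\nabla u})+C\varpi(K)$. Let $k\to\infty$ and then $K\to\infty$.
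\end{proof}

\subsection{Kinetic formulation and the sign of the entropy production}
Put $h_k=\one_{u_k>\lambda}$, and define the signed measure $m_k$ by
$$
m_k(\varphi)=\int_0^T\!\!\int_M\varphi(t,x,u_k)\,\nabla u_k\cdot r_k\,dV\,dt.
$$
By \eqref{r} and \eqref{energy}, its total variation is bounded in $L^2(\Omega)$. For $\phi\in C_c^\infty(M\times\R)$, It\^o's formula applied to $\int_{-\infty}^{u_k}\phi\,d\lambda$ gives
\begin{equation}\label{kink}
\begin{split}
\inn{h_k(t),\phi}={}&\inn{h_k(0),\phi}+\int_0^t\inn{h_k,f_k'\cdot\nabla\phi}\,ds
+\int_0^t\!\!\int_M\phi(x,u_k)\sigma_k\,dW_s\\
&+\frac12\int_0^t\!\!\int_M\phi'(x,u_k)\sigma_k^2\,ds-\int_{[0,t]\times M\times\R}\phi'\,dm_k\\
&-\int_0^t\!\!\int_M(\nabla\phi)(x,u_k)\cdot r_k\,ds.
\end{split}
\end{equation}
The last term vanishes in the limit, because $\tn{r_k}\le C\sqrt{\eps_k}$.

\begin{lemma}[asymptotic positivity]\label{pos}
Assume \eqref{small}. For $0\le\varphi\in C_c^\infty([0,T)\times M\times\R)$, the negative part of $m_k(\varphi)$ tends to zero in $L^1(\Omega)$.
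\end{lemma}

\begin{proof}
Fix $N\ge1$ and $\eta>0$. Note that $\tau\to0$ by \eqref{scaling}.

\medskip\noindent\textit{Step 1 (a partition of the time interval).}
Put $t_0=0$ and $t_j=t_*+(j-1)N\tau$ for $j\ge1$, and let $t_n$ be the last of these points below $T$. Averaging over $t_*\in(0,N\tau)$, we find a deterministic $t_*$ such that
$$
\sum_{j=1}^n\delta E\norm{\nabla u(t_j)}^2\le\frac{\delta}{N\tau}\tn{\nabla u}^2\le\frac CN.
$$
The term with $j=0$ tends to zero by (A4). For large $k$, $\varphi$ vanishes after $t_n$. On $I_j=[t_j,t_{j+1}]$, $j<n$, set
$$
Z_j(t)=\int_{t_j}^t\sigma\,dW,\qquad v_j=u-Z_j.
$$
Let $Z$ and $v$ be the resulting piecewise defined processes, with $Z=0$ after $t_n$. By It\^o's isometry and \eqref{sigma},
\begin{equation}\label{Zsmall}
\sum_j\delta E\norm{\nabla Z_j(t_{j+1})}^2\le\delta\tn{\nabla\sigma}^2\to0,\qquad
\eps\tn{\nabla Z}^2\le N\delta\tn{\nabla\sigma}^2\to0.
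\end{equation}
Since $\pa_tv_j=\mu$, Lemma \ref{path} applies on each $I_j$, almost surely. Its quantities satisfy $\sum_jEX_j\le C+o(1)$ and $\sum_jEY_j\to0$, and $\tn v$ is bounded. Summing over $j$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{vpos}
\limsup_{k\to\infty}E\Bigl(\int_0^T\!\!\int_M\varphi(t,x,v)\nabla v\cdot r\Bigr)_-\le\frac CN,
\end{equation}
with $C$ independent of $N$.

\medskip\noindent\textit{Step 2 (large increments of the noise).}
We claim that
\begin{equation}\label{large}
\tau^{-1/2}\tn{Z-\cT_\eta Z}\to0.
\end{equation}
Write $Z=Z^{(1)}+Z^{(2)}$, where $Z^{(1)}$ is formed with $J\Phi(x,\cT_Ku)$ in place of $\sigma$. This integrand is bounded by $C(1+K)$, so the fourth moment estimate gives $\tn{(Z^{(1)})^2}\le C_KN\tau$. It\^o's isometry gives $\tn{Z^{(2)}}\le C\sqrt{N\tau}\,\varpi(K)$. Since
$$
|Z-\cT_\eta Z|\le\eta^{-1}(Z^{(1)})^2+|Z^{(2)}|,
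$$
the claim follows on letting $k\to\infty$ and then $K\to\infty$.

\medskip\noindent\textit{Step 3 (return to $u$).}
Let $\hat v=u-\cT_\eta Z$, and suppress the arguments $(t,x)$. Then
$$
\Bigl|\int_M\bigl(\varphi(u)\nabla u-\varphi(\hat v)\nabla\hat v\bigr)\cdot r\Bigr|
\le C\bigl(\eta\norm{\nabla u}+\norm{\nabla Z}\bigr)\norm r.
$$
By \eqref{Zsmall}, the integral of the right-hand side over $\Omega\times(0,T)$ is at most $C\eta+o(1)$. Next, the function $H=\int_{-\infty}^\lambda\varphi$ is Lipschitz in $\lambda$ and has bounded $x$-gradient. Since $\varphi(z)\nabla z=\nabla[H(z)]-(\nabla H)(z)$, integration by parts gives
$$
\Bigl|\int_M\bigl(\varphi(\hat v)\nabla\hat v-\varphi(v)\nabla v\bigr)\cdot r\Bigr|
\le C\norm{Z-\cT_\eta Z}\,\norm{\Div r}+C\norm r.
$$
By \eqref{r} and \eqref{energy}, $\tn{\Div r}\le C\tau^{-1/2}$. So \eqref{large} shows that this right-hand side tends to zero in $L^1(\Omega\times(0,T))$. With \eqref{vpos}, we conclude that $\limsup_kE(m_k(\varphi))_-\le C/N+C\eta$. Both $N$ and $\eta$ are arbitrary.
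\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Every subsequence has a further subsequence along which $h_k\to h$ weak-$\star$ in $L^\infty(\Omega\times(0,T)\times M\times\R)$ and $m_k\to m$ weakly in $L^2(\Omega;H^{-s}((-1,T)\times M\times\R))$, for a fixed large $s$. The limit $h$ is predictable and nonincreasing in $\lambda$. Since $\int2|\lambda||h_k-\one_{\lambda<0}|\,d\lambda=u_k^2$, estimate \eqref{energy} shows that $\nu=-\pa_\lambda h$ consists of probability measures with the moment bound of Definition \ref{def}.

Apply Lemma \ref{pos} to a countable dense set of nonnegative test functions. It follows that $m$ is a.s.~a nonnegative distribution, and hence a measure. It is carried by $\{t\ge0\}$, and its expected mass is finite because $Em(\varphi)\le C\sup|\varphi|$.

We now pass to the limit in \eqref{kink}, tested against $\one_B(\omega)\beta(t)$, where $B$ is an event and $\beta\in C_c^\infty(0,T)$. By \eqref{sigma}, we may replace $\sigma_k$ by $\Phi(x,u_k)$. By (A1) and (A2),
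\begin{equation}\label{fconv}
\sup_{|\lambda|\le R}|f_k-f|\to0\quad\text{in }L^2(M),\qquad R>0.
\end{equation}
Integrating by parts in $\lambda$, we may thus replace $f_k'$ by $f'$. For compactly supported Lipschitz $F$, the process $\int_MF(x,u_k)=\inn{h_k,F'}$ converges weakly to $\inn{\nu,F}$ in $L^2(\Omega\times(0,T))$. The It\^o integral is bounded and linear on the predictable elements of this space, so it is weakly continuous. We obtain \eqref{kin}.

By Theorem \ref{uniq}, $h=\one_{u>\lambda}$, where $u$ is the unique kinetic solution, and the whole sequence $h_k$ converges. Since $|h_k-h|=h_k(1-h)+(1-h_k)h$, the convergence is strong in $L^1$ on bounded sets of $\lambda$. Hence $u_k\to u$ in measure. By Lemma \ref{UI}, $u_k\to u$ in $L^2(\Omega\times(0,T)\times M)$.\qed

\subsection{Tightness and proof of Theorem \ref{main}(ii)}
Let $\{\beta_i\}\subset C_c^\infty(\R)$ be countable and dense in $L^1(\R)$. Put $S_i=\int_{-\infty}^\lambda\beta_i$ and $Q_i=\int_{-\infty}^\lambda\beta_if'$, and define $Q_{i,k}$ in the same way from $f_k$. By \eqref{kink},
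\begin{equation}\label{ent}
\pa_tS_i(u_k)+\Div Q_i(x,u_k)=\Div R^1_k+R^2_k+\pa_tR^3_k,
\end{equation}
where
\begin{gather*}
R_k^1=\beta_i(u_k)r_k+(Q_i-Q_{i,k})(x,u_k),\\
R_k^2=\beta_i'(u_k)\bigl(\tfrac12\sigma_k^2-\nabla u_k\cdot r_k\bigr),\qquad
R_k^3=\int_0^t\beta_i(u_k)\sigma_k\,dW.
\end{gather*}
By \eqref{r}, \eqref{energy} and \eqref{fconv}, $\tn{R_k^1}\to0$, and $R_k^2$ is bounded in $L^1(\Omega\times(0,T)\times M)$. Moreover, $E\norm{R_k^3(t)-R_k^3(s)}^2\le C|t-s|$. So $R_k^3$ is bounded in $L^2(\Omega;H^{1/4}(0,T;L^2(M)))$, and $\pa_tR_k^3$ is bounded in mean square in $H^{-3/4}_{\rm loc}((0,T)\times M)$. Fix $1<q<1+1/d$. Locally, both $L^1$ and $H^{-3/4}$ embed compactly in $W^{-1,q}$. Hence, for each $i$, the laws of the left-hand side of \eqref{ent} are tight in $W^{-1,q}_{\rm loc}$.

Given $\kappa>0$, we can therefore choose $R$ and compact sets $\mathcal E_i\subset W^{-1,q}_{\rm loc}$ such that each $u_k$ belongs, with probability at least $1-\kappa$, to
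$$
\bigl\{z:\norm z_{L^2((0,T)\times M)}\le R,\ \ \pa_tS_i(z)+\Div Q_i(x,z)\in\mathcal E_i\text{ for all }i\bigr\}.
$$
If $\beta_i\to\one_{(a,b)}$ in $L^1$, then $(S_i,Q_i)\to(s_{a,b}-a,\,f(x,s_{a,b})-f(x,a))$ uniformly. Thus every sequence in this set satisfies the compactness hypothesis of Theorem \ref{panov}, in each volume chart, with $F=(\lambda,f)$. The non-degeneracy hypothesis there follows from \eqref{ND}. The set is therefore precompact in $L^1((0,T)\times M)$, and the laws of $u_k$ are tight in this Polish space.

The theorems of Prokhorov and Skorokhod give a subsequence and copies $(\tilde u_k,\tilde W_k)\to(\tilde u,\tilde W)$, converging a.s.~in $L^1\times C([0,T])$. The bound on $\tilde u$ and the convergence in $L^p$, $p<2$, follow from \eqref{energy}. Each pair $(\tilde u_k,\tilde W_k)$ solves \eqref{PP} in its own filtration, since the stochastic integral is a limit in probability of Riemann sums. The increments of $\tilde W_k$ after time $t$ are independent of $(\tilde u_k,\tilde W_k)|_{[0,t]}$, and this property passes to the limit. So $\tilde W$ is a Wiener process for the augmented filtration of $(\tilde u,\tilde W)$.

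Test \eqref{PP} with $\zeta\in C^2(M)$. The terms carrying $\eps_k$ and $\delta_k$ vanish in the limit. The flux term converges by \eqref{fconv}, linear growth and \eqref{energy}. By (A3) and \eqref{energy}, $\int_M\Phi(x,\tilde u_k)\zeta\to\int_M\Phi(x,\tilde u)\zeta$ in $L^2(\tilde\Omega\times(0,T))$. The stochastic integrals then converge by \cite[Lemma 2.1]{DGT}. Hence $\tilde u$ is a weak solution, and the equation provides a version that is continuous in $H^{-1}(M)$.

If \eqref{small} holds, Lemmas \ref{UI} and \ref{pos} apply to $\tilde u_k$. We pass to the limit in \eqref{kink} as in part (i), now using \cite[Lemma 2.1]{DGT} for the stochastic integral. This gives \eqref{kin} for $\one_{\tilde u>\lambda}$, with $m\ge0$.\qed

\section{The equation without noise}\label{sec:det}

\subsection{Proof of Theorem \ref{visc}}
Since $H^1(M)\subset L^p(M)$ for some $p>2$, the map $u\mapsto f(\cdot,u)$ is $C^1$ from $H^1$ to $L^2$. The vector field $J(\eps\Delta u-\Div f(x,u))$ on $H^1$ is therefore $C^1$ in $(\delta,u)$ for $\delta>0$, and globally Lipschitz in $u$. We may differentiate $u=u^\delta$ in $t$ and in $\delta$. With $a=f'(x,u)$, the functions $\zeta=\pa_tu$ and $w=\pa_\delta u$ satisfy
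$$
\mathcal L\zeta=0,\qquad(1-\delta\Delta)\zeta(0)=\mathfrak a,\qquad
\mathcal Lw=\Delta\zeta,\qquad w(0)=0,
$$
where $\mathcal Lz=(1-\delta\Delta)\pa_tz+\Div(az)-\eps\Delta z$. The adjoint equation is \eqref{adj}. In particular, $(\zeta(s),z)_\delta=\inn{\mathfrak a,U(0,s)z}$ for $z\in H^1$, where the bracket is now the duality pairing on $M$. Also, $-\delta\int_M\nabla\zeta\cdot\nabla z=(\zeta,(J-1)z)_\delta$. For $\psi\in\cK$, it follows that
\begin{equation}\label{wdual}
(w(t),\psi)_\delta=\frac1\delta\inn{\mathfrak a,\Psi},\qquad
\Psi=\int_0^tU(0,s)(J-1)U(s,t)\psi\,ds.
\end{equation}

We bound $\Psi$ by the standard deviation of a Poisson variable, as in Chernoff's lemma \cite{Ch}. Let $\kappa=\sqrt{\gamma/\gamma_d}<1$. For $\alpha\ge0$, let $U_\alpha$ be the solution operator of
$$
-\pa_t\psi=\alpha(J-1)\psi+\frac\kappa\tau(P_{a/\kappa}-1)\psi.
$$
For $\alpha_*=(1-\kappa)/\tau$ we have $U_{\alpha_*}=U$. By Duhamel's formula, $\Psi=\pa_\alpha U_\alpha(0,t)\psi|_{\alpha=\alpha_*}$. The proof of Lemma \ref{inv} shows that $U_0$ and $J=P_0$ preserve $\cK$. Expanding in $\alpha J$ gives
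$$
U_\alpha(0,t)\psi=\sum_{n\ge0}e^{-\alpha t}\frac{(\alpha t)^n}{n!}\,\psi_n,
$$
where $\psi_n$ is the average of $U_0(0,s_1)JU_0(s_1,s_2)\cdots JU_0(s_n,t)\psi$ over $0<s_1<\dots<s_n<t$. Each $\psi_n$ lies in $\cK$ and is independent of $\alpha$. Consequently,
$$
|\Psi|\le\sum_{n\ge0}e^{-\alpha_*t}\frac{(\alpha_*t)^n}{n!}\Bigl|\frac n{\alpha_*}-t\Bigr|\le\sqrt{t/\alpha_*}.
$$
Smoothing $\Psi$ by the heat semigroup shows that $|\inn{\mathfrak a,\Psi}|\le|\mathfrak a|(M)\norm\Psi_{L^\infty}$. If $|\phi|\le1$, then $\frac12(1\pm\theta J\phi)\in\cK$ by Lemma \ref{cone}. Insert both functions in \eqref{wdual} and subtract. Since $(w,J\phi)_\delta=\int_Mw\phi$, we obtain
$$
\norm{\pa_\delta u^\delta(t)}_{L^1}\le\frac2\theta\Bigl(\frac{t}{(1-\kappa)\eps\delta}\Bigr)^{1/2}|\mathfrak a|(M).
$$
This bound holds for all smaller values of $\delta$ and is integrable at $0$. So $u^\delta$ converges in $C([0,T];L^1)$ as $\delta\to0$, for every $T$. The inequality $\frac d{dt}(u,u)_\delta+\eps\norm{\nabla u}^2\le\eps^{-1}\norm{f(\cdot,u)}^2$ bounds $u^\delta$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The limit is therefore the unique solution $u^0$ of the parabolic problem in that class. Integration in $\delta$ proves the theorem, with $C=4\theta^{-1}(1-\kappa)^{-1/2}$.\qed

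\subsection{Proof of Theorem \ref{sharp}}
Nonclassical travelling waves are known for particular fluxes \cite{DPP,SSS}. To reach every $\gamma>1$, we prescribe the profile and compute the flux from it. Put $\kappa=\frac12(1-1/\gamma)$ and $\Theta(\xi)=\tanh(\kappa\xi)$, and let $V$ be a primitive of
$$
V'(\xi)=-e^{\xi/\gamma}\cosh(\kappa\xi)^{-2/(\gamma\kappa)}.
$$
Then $V''=\gamma^{-1}(1-2\Theta)V'$, and $V'$ decays exponentially at both ends. So $V$ decreases from a finite value $u_-$ to a finite value $u_+$. Define $p$ on $(u_+,u_-)$ by
\begin{equation}\label{TW}
p(V)-\tfrac12V=V'-\tfrac\gamma2V''=\bigl(\tfrac12+\Theta\bigr)V'.
\end{equation}
Differentiation gives
$$
p'(V)=1-\Bigl(\frac12+\frac3{2\gamma}\Bigr)\Theta^2\in(-1,1].
$$
Thus $p$ extends to a $C^1$ function on $\R$ that satisfies $|p'|\le1$ and is affine on no interval. By \eqref{TW}, $V_k(t,x)=V((x-t/2)/\eps_k)$ solves \eqref{PP} on the line. Moreover, $p(u_\pm)=u_\pm/2$, and $p(c)>c/2$ for some $c\in(u_+,u_-)$: take $c=V(\xi)$ with $\Theta(\xi)<-\frac12$.

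Let $u_{0,k}$ be the continuous $1$-periodic function of $x=x_1$ that equals $V_k(0,\cdot)$ on $[-\frac14,\frac14]$ and is affine on $[\frac14,\frac34]$. These data are uniformly bounded and satisfy (A4). View $u_k$ as a periodic solution on the line, where $J$ is convolution with $K=e^{-|x|/\sqrt\delta}/(2\sqrt\delta)$. Since $|K'|=K/\sqrt\delta$, equation \eqref{SDE} shows that $z=u_k-V_k$ satisfies
$$
|\pa_tz|\le C\eps^{-1}(|z|+K*|z|).
$$
The weight $\beta=e^{-|x|/(2\sqrt\delta)}$ satisfies $K*\beta\le2\beta$, and $z(0)=0$ for $|x|\le\frac14$. Gronwall's lemma for $\int|z|\beta\,dx$ gives
$$
\int_{|x|<1/8}|z(t)|\,dx\le C\exp\Bigl(\frac{Ct}{\eps}-\frac1{16\sqrt\gamma\,\eps}\Bigr).
$$
Hence, for small $t$ and $|x|<\frac18$, every limit $u$ equals $u_-$ for $x<t/2$ and $u_+$ for $x>t/2$. In this region,
$$
\pa_t(u-c)_++\pa_x\bigl[\one_{u>c}(p(u)-p(c))\bigr]
$$
is $p(c)-c/2>0$ times the Dirac mass at $x=t/2$. For a kinetic solution this distribution is nonpositive, so $u$ is not one.\qed

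\end{document}
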